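# Quadratic Gorenstein algebras of regularity three are Koszul up to codimension seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over any field, every quadratic Gorenstein algebra of regularity three and codimension at most seven is Koszul. The bound is sharp. This settles the two cases left open by Mastroeni–Schenck–Stillman and McCullough–Seceleanu. We deduce, in every characteristic, the complete list of pairs (codimension, regularity) for which a non-Koszul quadratic Gorenstein algebra exists.

## 1. Introduction

Let $R=S/I$ be a Gorenstein algebra, where $S$ is a standard graded polynomial ring over a field $k$ and $I$ is generated by quadrics. Put $c=\operatorname{codim}R$ and $r=\operatorname{reg}R$. Conca, Rossi and Valla [CRV] asked whether $r=3$ forces $R$ to be Koszul. Mastroeni, Schenck and Stillman [MSS1, Question 1.3] asked which pairs $(c,r)$ do. The following is known.

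* One always has $r\le c$, with equality only for complete intersections [HMNU]. These are Koszul [Tat].
* $R$ is Koszul if $r\le2$ [CRV], or if $c=r+1$ [MSS2, Theorem 3.2 and Corollary 3.3].
* For $r=3$, $R$ is Koszul if $c\le4$ [CRV] or $c=5$ [Cav].
* For $r=3$ and characteristic zero, there are non-Koszul examples for all $c\ge9$ [MSS1] and for $c=8$ [MS].
* For $r\ge4$, there are non-Koszul examples for $c\ge r+3$ over any field, and for $c=r+2$ in characteristic zero [MSS2]. The first one, with $(c,r)=(7,4)$, is due to Matsuda [Mat].

To my knowledge, the cases $(c,r)=(6,3)$ and $(7,3)$ have remained open in every characteristic. McCullough and Seceleanu [MS] showed that idealizing a level algebra cannot give counterexamples there. In positive characteristic, the cases $c=r+2\ge6$ and several more cases with $r=3$ were also left open [MSS2, Remark 4.4]. We settle all of these.

**Theorem A.** *Over any field, every quadratic Gorenstein algebra of regularity $3$ and codimension at most $7$ is Koszul.*

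**Theorem B.** *Let $k$ be any field. A non-Koszul quadratic Gorenstein $k$-algebra of codimension $c$ and regularity $r$ exists if and only if*
$$r=3\ \text{ and }\ c\ge8,\qquad\text{or}\qquad r\ge4\ \text{ and }\ c\ge r+2 .$$

The main result is Theorem A. Its proof uses neither computer calculations nor the earlier cases $c=4,5$.

In §3 we show that an Artinian $R$ with $r=3$ is Koszul as soon as one suitable $2\times2$ matrix of linear forms with zero determinant has a kernel of dimension at most three. Suppose there is no such matrix. Then $R$ has a linear form of full rank (§4), and this form defines an algebraic curvature tensor of small rank. We analyse such tensors in §5 and reach a contradiction in §6. The examples needed for Theorem B are in §7.

## 2. Preliminaries

The hypotheses and the conclusion of Theorem A are unaffected by extending the field and by factoring out a regular sequence of linear forms. So in §§2–6 the field $k$ is algebraically closed, and $R=S/I$ is Artinian Gorenstein with Hilbert function $(1,n,n,1)$. "General" means "in a suitable dense open set", and $K^\perp$ is the annihilator of a subspace $K$ in the dual space.

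Put $V=R_1$, so $S=\operatorname{Sym}V$. Fix an identification $R_3=k$, which identifies $R_2$ with $V^*$. For $x\in V$ let
$$\operatorname{ann}(x)=\{v\in V: xv=0\},\qquad \operatorname{rank}x=\dim xV .$$
Then $xV=\operatorname{ann}(x)^\perp$, and $\operatorname{rank}x$ is the rank of the symmetric bilinear form $(u,v)\mapsto xuv$. We call this *the form of $x$*.

We use three classical facts of linear algebra.

**Lemma 2.1.**

(a) *If $f,g$ are linear maps with $\operatorname{rank}(f+\varepsilon g)\le\operatorname{rank}f$ for all $\varepsilon\in k$, then $g(\ker f)\subseteq\operatorname{im}f$. This applies when $f$ has maximal rank in a linear space of maps containing $g$.*

(b) *If the members of a family of $2$-dimensional subspaces pairwise intersect nontrivially, then they have a common nonzero vector or span a space of dimension at most $3$.*

(c) *In a linear space of maps of rank at most one, the nonzero members all have the same kernel or all have the same image.*

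The *centroid* of $R$ is the space of $\varphi\in\operatorname{End}V$ with $\varphi(u)v=u\varphi(v)$ for all $u,v\in V$. For such $\varphi$ the trilinear form $uv\varphi(w)$ is symmetric, so
$$uv=0\ \Longrightarrow\ \varphi(u)v=0. \tag{2.1}$$
The next lemma is known (compare [Kle]).

**Lemma 2.2.** *Let $n\ge2$. Then $R$ is quadratic if and only if its centroid consists of scalars.*

*Proof.* Let $R'=S/(I_2)$. A functional on $R'_3$ is a symmetric trilinear form $G$ on $V$ such that each $G(\cdot,\cdot,w)$ vanishes on $I_2$. Equivalently, $G(u,v,w)=uv\varphi(w)$ for a unique $\varphi$ in the centroid. So the centroid is $k$ exactly when $R'_3=R_3$.

In that case a functional on $R'_4$ is a symmetric form $\lambda(z)uvw$ with $\lambda\in V^*$. For $0\ne z\in\ker\lambda$, symmetry gives $\lambda(w)uvz=0$ for all $u,v,w$. Hence $\lambda=0$, so $R'_4=0$ and $R'=R$. ∎

**Lemma 2.3.** *Let $R$ be quadratic with $2\le n\le7$. If $K,K'\subseteq V$ are nonzero subspaces with $KK'=0$, then $\dim K+\dim K'\le n-1$. In particular, every nonzero linear form has rank at least $2$.*

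*Proof.* Neither subspace is $V$. If the inequality fails, we may shrink them so that their dimensions add up to $n$. Then $D=K\cap K'$ and $E=V/(K+K')$ have the same dimension $d\le3$.

If $d=0$, the projection onto $K$ along $K'$ is a nonscalar element of the centroid, contrary to Lemma 2.2.

Let $d\ge1$. Since $D$ kills $K+K'$, it embeds in $(\operatorname{Sym}^2E)^*$. Its annihilator in $\operatorname{Sym}^2E$ has dimension $\binom d2$. For $d=1,2,3$ we have $d\binom d2<\binom{d+2}3$, so this annihilator does not generate $\operatorname{Sym}^3E$. Hence there is a nonzero symmetric trilinear form $G$ on $E$ with $G(\cdot,\cdot,w)\in D$ for all $w$. The map $w\mapsto G(\cdot,\cdot,w)$ from $V$ to $D$ is a nonzero element of the centroid that kills $K$. This again contradicts Lemma 2.2. ∎

## 3. A criterion for the Koszul property

Call a matrix
$$M=\begin{pmatrix}e&a\\ b&w\end{pmatrix}$$
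with entries in $V$ *admissible* if $e,a$ are linearly independent and $ew=ab$ in $R$. We write $\ker M$ for the kernel of $M\colon V^{\oplus2}\to R_2^{\oplus2}$.

**Proposition 3.1.** *Let $R$ be quadratic with $n\ge4$. If some admissible matrix has $\dim\ker M\le3$, then $R$ is Koszul.*

This extends the criterion of [CRV, §6], which requires linear forms $x,y$ of rank $n-1$ with $xy=0$. The essential gain, from kernel dimension $2$ to $3$, comes from the divisibility argument in Step 2. The link between Clifford modules and factorizations of quadrics is classical [BEH].

We recall some standard facts [PP, Chapters 1 and 2]. Let $x_i$ and $\xi_i$ be dual bases of $V$ and $V^*$. A quadratic algebra $B=S/J$ has a quadratic dual $B^!$, generated by $V^*$ with relations $J_2^\perp\subseteq S_2^*\subseteq V^*\otimes V^*$.

* A linear map $f$ from $V^*$ to an algebra extends to $B^!$ exactly when $f(\xi)^2=\sum q_i(\xi)c_i$ for some quadrics $q_i\in J_2$ and fixed elements $c_i$.
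* The linear strand of the minimal $B$-free resolution of $k$ has terms $B\otimes(B^!_s)^*$. Its differential is $1\otimes\phi\mapsto\sum x_i\otimes\phi\xi_i$, where $(\phi\xi)(z)=\phi(\xi z)$.
* If $B$ is Koszul, then $B^!$ has Hilbert series $1/H_B(-z)$. If $B$ is also Artinian, then $B^!$ has finite global dimension.

*Proof of Proposition 3.1.* View $q\in I_2$ as a quadratic form on $V^*$. Its Clifford algebra $C=C(q)$ is generated by $V^*$ with relations $\xi^2=q(\xi)$, and has dimension $2^n$. Left multiplication by $d=\sum x_i\otimes\xi_i$ on $S\otimes C$ has square $q$. It therefore gives a complex
$$0\to C\to R_1\otimes C\to R_2\otimes C\to R_3\otimes C\to0. \tag{3.1}$$
Let $\mu(q)$ be the rank of the middle map. If $q\ne0$, some $\xi\in V^*$ is invertible in $C$, so the first map is injective and the last is surjective. Thus $\mu(q)\le(n-1)2^n$, with equality exactly when (3.1) is exact.

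**Step 1. The quadric $q_0=ew-ab\in I_2$ satisfies $\mu(q_0)\ge(n-\frac32)2^n$.**

Choose the basis with $x_1=e$ and $x_2=a$. On $\Lambda=\bigwedge V^*$, let $\epsilon_i$ be exterior multiplication by $\xi_i$ and let $\iota_i$ be contraction with $x_i$. The operator
$$\delta=\sum_i x_i\epsilon_i+w\iota_1-b\iota_2$$
on $S\otimes\Lambda$ has square $q_0$. If we write $\delta=\sum x_i\gamma_i$, then $\xi_i\mapsto\gamma_i$ makes $\Lambda$ a $C(q_0)$-module. Each $\gamma_i-\epsilon_i$ lowers degree, so $1$ generates this module. By dimension it is free of rank one. We may therefore compute $\mu(q_0)$ using $\delta$.

Filter $\Lambda$ by degree in $\xi_3,\dots,\xi_n$. The associated graded operator is a direct sum of $2^{n-2}$ copies of each of
$$\begin{pmatrix}e&b\\ a&w\end{pmatrix},\qquad\begin{pmatrix}w&-b\\ -a&e\end{pmatrix}.$$
As maps $V^{\oplus 2}\to(V^*)^{\oplus2}$, the first is dual to $M$ and the second is conjugate to $M$ by a constant matrix. Both have rank at least $2n-3$. Hence $\mu(q_0)\ge2^{n-1}(2n-3)$.

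**Step 2. The complex (3.1) is exact for some $q\in I_2$ that is not a square.**

Since $\dim I_2=\binom n2>n$, a general element of $I_2$ is not the square of a linear form. So we can choose a regular sequence $q_1,\dots,q_n$ in $I_2$ whose span contains both $q_0$ and a nonsquare.

Let $\mathcal C$ be the Clifford algebra of $\sum t_iq_i$ over $k[t]=k[t_1,\dots,t_n]$, graded with $\deg t_i=2$. It is free of rank $2^n$ over $k[t]$. Hence it is Noetherian, with Hilbert series $(1+z)^n/(1-z^2)^n=(1-z)^{-n}$.

The complete intersection $P=S/(q_1,\dots,q_n)$ is Koszul. The natural map $P^!\to\mathcal C$ is surjective because the $q_i$ are linearly independent, and it is bijective because the Hilbert series agree. So $\mathcal C$ has finite global dimension.

Consequently every finitely generated graded right $\mathcal C$-module has a finite resolution by free modules of finite rank. Its rank over $k[t]$ is therefore divisible by $2^n$. Apply this to the cokernel of $d\colon R_1\otimes\mathcal C(-1)\to R_2\otimes\mathcal C$. It shows that $\mu(q)$ is divisible by $2^n$ for general $q$ in the span of the $q_i$. By semicontinuity $\mu(q)\ge\mu(q_0)>(n-2)2^n$, so $\mu(q)=(n-1)2^n$.

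**Step 3. For $0\ne\xi\in V^*$, left multiplication by $\xi$ is injective on $A=R^!$.**

Since $R$ is quadratic and Artinian, some $p\in I_2$ has $p(\xi)=1$. Let $\mathcal D$ be the graded Clifford algebra of $tp$ over the polynomial ring in one variable $t$. In the tensor product $A\otimes\mathcal D$, formed with the sign rule,
$$(\eta\otimes1+1\otimes\eta)^2=\eta^2\otimes1+1\otimes p(\eta)t\qquad(\eta\in V^*).$$
So $\eta\mapsto\eta\otimes1+1\otimes\eta$ defines a homomorphism $\Delta\colon A\to A\otimes\mathcal D$. It is injective, since the augmentation of $\mathcal D$ gives a left inverse.

Suppose $\xi z=0$ with $z\neq0$. The nonzero component of $\Delta(z)$ of highest $\mathcal D$-degree is then killed by $1\otimes\xi$, and hence by $1\otimes t$. This is impossible because $t$ is a nonzerodivisor on $\mathcal D$.

**Step 4. Conclusion.**

Take $q$ as in Step 2, and let $N$ be the kernel of $d$ on $R\otimes C$, graded so that $N_i\subseteq R_{i+1}\otimes C$. By exactness, $N$ has the linear resolution $\cdots\to R(-1)\otimes C\to R\otimes C\to N$. Moreover $N_0\ne0$, $N_i=0$ for $i>2$, and
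$$N_1=\ker(V^*\otimes C\xrightarrow{\ \text{mult}\ }C),\qquad N_2=C .$$

We claim that the differential $A_s^*\otimes N_1\to A_{s-1}^*\otimes N_2$ is surjective for all $s\ge1$. Since $q$ is not a square, there are $\xi,\xi'\in V^*$ with $\xi^2=\xi'^2=0$ and $\xi\xi'+\xi'\xi=1$ in $C$. Thus $C=\xi C+\xi'C$. For $u\in\xi C$ we have $\xi\otimes u\in N_1$, and the differential sends $\phi\otimes\xi\otimes u$ to $\phi\xi\otimes u$. By Step 3, the map $\phi\mapsto\phi\xi$ is onto $A_{s-1}^*$. The same holds for $\xi'$, which proves the claim.

Let $F$ be the minimal free resolution of $k$ over $R$. Suppose it is not linear, and let $s$ be least such that $F_s$ has a basis element $f$ of degree $j>s$. Take $0\ne\nu\in N_0$. Then
$$\partial(f\otimes\nu)\in A_{s-1}^*\otimes N_{j-s+1}.$$
This element equals $\partial y$ for some $y\in A_s^*\otimes N_{j-s}$. For $j=s+1$ this is the claim, and for $j>s+1$ we take $y=0$. The cycle $f\otimes\nu-y$ is not in $R_+(F_s\otimes N)$, so it is not a boundary. Hence $\operatorname{Tor}^R_s(k,N)_j\ne0$, contradicting the linearity of the resolution of $N$. ∎

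For $n\le3$, Theorem A concerns only complete intersections. It therefore suffices to derive a contradiction from the following hypothesis, which we assume in §4 and §6.

> **(H)** $R$ is quadratic, $4\le n\le7$, and every admissible matrix has $\dim\ker M\ge4$.

## 4. A linear form of full rank

**Proposition 4.1.** *Under (H), some $e\in V$ has rank $n$.*

In characteristic zero this is a statement about cubics with vanishing Hessian. See [GR] for their classification in few variables, and [BFP] for incidence arguments like the one below. Our proof works in all characteristics.

*Proof.* Let $\kappa$ be the minimum of $\dim\operatorname{ann}(x)$, attained on a dense open set $V^\circ$. Suppose $\kappa\ge1$. For $x\in V^\circ$, Lemma 2.1(a) gives $V\cdot\operatorname{ann}(x)\subseteq xV=\operatorname{ann}(x)^\perp$. That is,
$$\operatorname{ann}(x)^2=0. \tag{4.1}$$

Say that $\rho$ *occurs* if a dense set of $x\in V^\circ$ are killed by a nonzero linear form of rank $\rho$. Some $\rho$ occurs, and necessarily $\rho\ge2$. Steps 1–3 show that if $\rho$ occurs, then $\operatorname{char}k=2$ and $\rho\ge4$.

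Let $\rho$ occur. Choose an irreducible component $\Gamma$, dominating $V$, of
$$\{(x,y)\in V^\circ\times V: xy=0,\ \operatorname{rank}y=\rho\}.$$
Let $Y$ be the closure of its second projection. This is an irreducible cone. Let $Y^\circ\subseteq Y$ be the dense open set of elements of rank $\rho$, and let $Z$ be the span of $Y$. We have $\dim\Gamma\ge n+1$, and the fibres over $Y$ have dimension at most $n-\rho$. Together with (4.1), this gives:

(i) $\dim Z\ge\dim Y\ge\rho+1$, and $y^2=0$ for all $y\in Y$.

(ii) For each dense open $Y'\subseteq Y^\circ$, the union of the spaces $\operatorname{ann}(y)$ with $y\in Y'$ is dense in $V$. In particular, the spaces $yV$ with $y\in Y'$ have no common nonzero vector.

**Step 1. $\rho\ne2$.**

Suppose $\rho=2$. We claim that $yV\cap y'V\ne0$ for all $y,y'\in Y^\circ$. If $Z^2\ne0$, the intersection contains $yy'\ne0$ for general pairs, and nontrivial intersection is a closed condition.

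If $Z^2=0$, then $\dim Z\le3$ by Lemma 2.3, so $Y=Z$. Lemma 2.1(a) now gives $y'\operatorname{ann}(y)\subseteq yV\cap y'V$. If this intersection were zero, we would get $\operatorname{ann}(y)\subseteq\operatorname{ann}(y')$ and so $y'V\subseteq yV$, which is absurd. This proves the claim.

By (ii) and Lemma 2.1(b), $\dim ZV\le3\le\dim Z$. The subspaces $Z$ and $(ZV)^\perp$ then contradict Lemma 2.3.

So $\rho\ge3$ and $\dim Z\ge4$. By Lemma 2.3, $Z^2\ne0$.

**Step 2. The characteristic is $2$.**

Suppose it is not. Differentiating $y^2=0$ shows that the tangent space to $Y$ at a smooth point $y\in Y^\circ$ lies in $\operatorname{ann}(y)$. Thus $\rho+1\le n-\rho$. This forces $\rho=3$ and $n=7$, and the tangent space equals $\operatorname{ann}(y)$.

These tangent spaces lie in the closure of $Y+Y$. By (ii), addition $Y\times Y\to V$ is therefore dominant. For general $y,y'\in Y$ we then have $y+y'\in V^\circ$ and $(y+y')(y-y')=0$. By (4.1), $0=(y-y')^2=-2yy'$. Hence $Z^2=0$, a contradiction.

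**Step 3. $\rho\ne3$.**

Suppose $\rho=3$. Squaring is now additive, so $z^2=0$ for all $z\in Z$. For $y\in Y^\circ$, the form of $y$ is nondegenerate on the $3$-dimensional space $V/\operatorname{ann}(y)$, so it is not alternating. Its isotropic vectors form a $2$-dimensional subspace, on which it is alternating and nondegenerate. The image of $Z$ lies in this subspace, so $\dim yZ\le2$.

Let $Y'\subseteq Y^\circ$ be the open set where $\dim yZ$ is maximal. Since $Z^2\ne0$, the spaces $yZ$ with $y\in Y'$ pairwise intersect nontrivially, as in Step 1. By (ii) they have no common nonzero vector. So they have dimension $2$, and $\dim Z^2\le3$ by Lemma 2.1(b).

It also follows that there are $z_1,z_2,z_3\in Z$ with $z_1z_2z_3\ne0$. Let $Z_1$ be their span. The products $z_2z_3,z_1z_3,z_1z_2$ form a basis of $Z^2$ that is dual to $z_1,z_2,z_3$ up to a scalar. With $V_0=(Z^2)^\perp$ and $Z_0=Z\cap V_0$, we obtain
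$$V=Z_1\oplus V_0,\qquad Z=Z_1\oplus Z_0,\qquad Z_0\ne0 .$$
The subspace $Z_0Z$ of $Z^2$ pairs to zero with $Z_1$, so $Z_0Z=0$. Lemma 2.3 gives $2\dim Z-3\le6$. Hence $\dim Z=4$ and $Y=Z$.

The form of any $z\in Z$ thus has rank at most $3$. It is block diagonal for $Z_1\oplus V_0$. The first block has rank $2$ if $z\notin Z_0$, and is zero if $z\in Z_0$. So the second block has rank at most $1$ for $z\notin Z_0$, and therefore for all $z\in Z$. Elements of $Z_0$ then have rank at most $1$, contrary to Lemma 2.3.

**Step 4. The remaining case.**

We now know that $\operatorname{char}k=2$ and that, for general $x$, every nonzero element of $\operatorname{ann}(x)$ has rank at least $4$.

Suppose $\kappa\ge2$. By (4.1), the elements of $\operatorname{ann}(x)$ kill $\operatorname{ann}(x)+kx$. This subspace has codimension at most $4$. That is clear if $x^2\ne0$. If $x^2=0$ for general $x$, then all the forms are alternating, so $n-\kappa\le5$ is even. A pencil of bilinear forms on a space of dimension at most $4$ has a nonzero member of rank at most $3$. This is a contradiction, so $\kappa=1$.

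Fix a general $x$. Write $\operatorname{ann}(x)=ky$ and $K=\operatorname{ann}(y)$. Then $x,y\in K$ and $\dim K\le3$. For $a\notin kx$, the admissible matrix $\left(\begin{smallmatrix}x&a\\0&y\end{smallmatrix}\right)$ has kernel of dimension at most $1+\dim K$. By (H), $\dim K=3$.

Since $yV\subseteq y^\perp=xV$, the space $E=\{s\in V:xs\in yV\}$ has dimension $n-2$. Let $s\in E$, say $xs=by$. Let $a\in V\setminus kx$ satisfy $aby=0$. Then $ab=xw$ for some $w\in V$. The matrix
$$M_\varepsilon=\begin{pmatrix}x&\varepsilon a\\ b&y+\varepsilon w\end{pmatrix}$$
is admissible for $\varepsilon\ne0$, and $\dim\ker M_0\le4$. By (H), $\operatorname{rank}M_\varepsilon\le\operatorname{rank}M_0$ for all $\varepsilon$.

For $t\in K$ we have $(0,t)\in\ker M_0$, so $(at,wt)\in\operatorname{im}M_0$ by Lemma 2.1(a). The functional $(f,g)\mapsto sf-yg$ vanishes on $\operatorname{im}M_0$. Since $yt=0$, we get $sat=0$. The permitted elements $a$ span $(by)^\perp$, so
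$$ts\in k\cdot xs\qquad\text{for all }s\in E,\ t\in K .$$
Therefore each $t\in K$ acts on $E$ as a scalar multiple of $x$. Some $2$-dimensional subspace of $K$ then kills $E$, which contradicts Lemma 2.3. ∎

## 5. Curvature tensors of small rank

This section is linear algebra. Let $U$ be a vector space of dimension $m$, and regard $\bigwedge^2U^*$ as the space of alternating forms on $U$. Write $\iota_a\omega=\omega(a,\cdot)$. The *breadth* of a subspace $W\subseteq\bigwedge^2U^*$ is
$$\operatorname{br}W=\max_{a\in U}\dim\iota_aW .$$
The next lemma is the analogue of known classifications of $p$-groups and Lie algebras of small breadth [PS], [KMS].

**Lemma 5.1.** *Suppose $\operatorname{br}W\le3$ and $\dim W>\operatorname{br}W$. Then one of the following holds for some subspace $P\subseteq U^*$:*

(a) *$\operatorname{br}W=2$ and $W=\bigwedge^2P$, with $\dim P=3$;*

(b) *$\operatorname{br}W=3$ and $W\subseteq\bigwedge^2P$, with $\dim P=4$;*

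(c) *$\operatorname{br}W=3$, $\dim W=4$ and $W\supseteq\bigwedge^2P$, with $\dim P=3$.*

*Proof.* Put $h=\operatorname{br}W$ and $w=\dim W$. The pairs $(a,\omega)\in U\times W$ with $\dim\iota_aW=h$ and $\iota_a\omega=0$ form an irreducible variety of dimension $m+w-h$. For such a pair, Lemma 2.1(a) gives $\iota_v\omega\in\iota_aW$ for all $v$. So a nonzero such $\omega$ has rank $2$, and $h\ge2$.

Let $D\subseteq W$ be the closure of the set of these $\omega$. It is an irreducible cone of decomposable forms. A nonzero form has radical of dimension at most $m-2$, so $\dim D\ge w-h+2\ge3$. The radicals of the nonzero members of $D$ cover a dense subset of $U$. Hence the members of $D$ are not all divisible by one linear form. By Lemma 2.1(b), any linear space of decomposable forms containing $D$ equals $\bigwedge^2P$ with $\dim P=3$.

If all members of $W$ are decomposable, we get (a). Otherwise $h=3$ and $D$ is a hypersurface in $W$. If $D$ is a hyperplane, we get (c).

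In the remaining case, the Plücker quadrics vanish on $D$ but not all on $W$. So $D$ is an irreducible quadric $\{Q=0\}$. The $4$-form whose coordinates are the $4\times4$ Pfaffians of $\omega\in W$ then equals $Q(\omega)\Omega$ for a fixed $\Omega\ne0$. A general $\omega\in W$ is a sum of two members of $D$, so it has rank $4$. Thus $\omega\in\bigwedge^2P$ for a $4$-dimensional $P$ with $\bigwedge^4P=k\Omega$. This $P$ does not depend on $\omega$, and we get (b). ∎

Now let $T\subseteq\bigwedge^2U^*$ be a subspace with a nondegenerate symmetric bilinear form $(\ ,\ )$. Define an alternating bracket $U\times U\to T$ by
$$(\tau,[u,v])=\tau(u,v)\qquad(\tau\in T).$$
Assume the Bianchi identity
$$([a,b],[u,v])+([a,u],[v,b])+([a,v],[b,u])=0. \tag{5.1}$$
Put $T_a=[a,U]$ and $C_a=\{s\in U:[a,s]=0\}$. We have $\iota_a\tau=0$ exactly when $\tau$ is orthogonal to $T_a$. In particular $\dim\iota_aT=\dim T_a$.

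**Proposition 5.2.** *Suppose that $3\le m\le6$, that $T_s\ne0$ for all $s\ne0$, and that $\operatorname{br}T_b\le m-3$ for all $b\in U$. Then there is a $2$-dimensional subspace $K\subseteq U$ with $\dim[K,U]=1$.*

*Proof.* Let $\beta=\max_a\dim T_a=\operatorname{br}T$.

**Case 1: $\beta\le m-3$ and $\dim T>\beta$.**

Apply Lemma 5.1 to $T$. The forms in $T$ have no common nonzero radical vector. So (a) would give $(m,\beta)=(3,2)$ and (b) would give $(m,\beta)=(4,3)$, both excluded. Thus (c) holds. Then $[P^\perp,U]$ lies in the line of $T$ orthogonal to $\bigwedge^2P$. Since $m=6$, we can take for $K$ any $2$-dimensional subspace of $P^\perp$.

**Case 2: $\beta\le m-3$ and $\dim T=\beta$.**

Fix a general $a$, so that $T_a=T$ and $\dim C_a=m-\beta\ge3$. For $s,s'\in C_a$, identity (5.1) gives $([a,v],[s,s'])=0$ for all $v$. Hence $[C_a,C_a]=0$. For $s\in C_a$ we may therefore define $\alpha_s\in\operatorname{End}T$ by
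$$\alpha_s[a,v]=[s,v].$$
The map $s\mapsto\alpha_s$ is injective, and $\alpha_a=1$. Let $\mathcal A$ be its image.

By (5.1), $([s,u],[s',v])=([s',u],[s,v])$ for $s,s'\in C_a$. Taking $s'=a$ shows that each $\alpha_s$ is self-adjoint. The same identity then shows that the $\alpha_s$ commute. A commuting space of matrices of size at most $2$ has dimension at most $2$. So $\dim T=3$, $m=6$ and $\dim\mathcal A=3$.

We claim that $\mathcal A\sigma=T$ for general $\sigma\in T$. If not, some nonzero $\alpha\in\mathcal A$ kills $\sigma$. Lemma 2.1(a) gives $\alpha T\subseteq\mathcal A\sigma$, so $\alpha^2=0$ and $\alpha$ has rank one. Being self-adjoint, $\alpha=(\tau,\cdot)\tau$ for an isotropic vector $\tau\neq0$ orthogonal to $\sigma$. Repeat this with a general $\sigma'$ not orthogonal to $\tau$. We get $\alpha'=(\tau',\cdot)\tau'\in\mathcal A$ with $\tau'$ isotropic and independent of $\tau$. Since $\alpha$ and $\alpha'$ commute, $(\tau,\tau')=0$. But a nondegenerate $3$-dimensional space has no totally isotropic plane. This proves the claim.

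Choose a general $b$, so that $T_b=T$ and $\sigma=[a,b]$ satisfies $\mathcal A\sigma=T$. The map $s\mapsto[s,b]=\alpha_s\sigma$ is a bijection $C_a\to T$, so $U=C_a\oplus C_b$. Let $\tau$ be a common eigenvector of $\mathcal A$. Choose $s\in C_a$ and $s'\in C_b$ with $[s,b]=[a,s']=\tau$. Using $[C_b,C_b]=0$, we find
$$T_s=\alpha_s\mathcal A\sigma=\mathcal A\tau=k\tau,\qquad T_{s'}=[C_a,s']=\mathcal A\tau=k\tau .$$
Take $K=ks+ks'$.

**Case 3: $\beta>m-3$.**

Lemma 5.1 applies to $T_b$ for general $b$. One of its alternatives holds for a dense set of $b$. Let $P_b$ be the corresponding subspace, and put $K_b=P_b^\perp$.

Suppose it is alternative (a), in which case $m=5$, or alternative (b). Then $T_b\subseteq\bigwedge^2P_b$ and $\dim P_b\le\beta$. For $s\in K_b$ we have $([b,u],[v,s])=0$ for all $u,v$, so $[b,s]=0$ by (5.1). Comparing dimensions gives $K_b=C_b$, which contains $b$. Hence $([b,u],[b,v])=0$ for a dense set of $b$, and so for all $b$. It follows that
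$$\Phi(a,b,u,v)=([a,b],[u,v])$$
is an alternating $4$-form. In (a), $\Phi$ has zero radical on the $5$-dimensional space $U$. In (b), $\Phi(b,\cdot,\cdot,\cdot)$ has zero radical on the $4$-dimensional space $U/C_b$. Both are impossible, because an alternating $(p-1)$-form on a $p$-dimensional space has nonzero radical.

So alternative (c) holds for a dense set of $b$. Then $m=6$, $\beta=4$, $\dim K_b=3$, and $\dim C_a=2$ for general $a$. Call a subspace $K\subseteq U$ *transversal* if $K\cap C_a\ne0$ for general $a$. By semicontinuity this then holds for all $a$.

Each $K_b$ is transversal. Indeed, for general $a$ choose $\eta\in\bigwedge^2P_b$ with radical $K_b+ka$. Then $\eta$ is orthogonal to $T_a$. By Lemma 2.1(a), $[C_a,U]\subseteq T_a$. Hence $C_a$ lies in the radical $K_b+ka$ of $\eta$, and so meets $K_b$ nontrivially.

Suppose some transversal $K$ has dimension at most $2$. The maps $[a,\cdot]\colon K\to T$ are all noninjective, but they have no common nonzero kernel vector. So $\dim K=2$, and $\dim[K,U]=1$ by Lemma 2.1(c), as required.

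Suppose finally that there is no such $K$. Let $K\ne K'$ be transversal of dimension $3$. Since $K\cap K'$ is not transversal, for general $a$ we have
$$a\in C_a=(C_a\cap K)\oplus(C_a\cap K').$$
So $U=K\oplus K'$, and the two components of a general $a$ have zero bracket. Thus $[K,K']=0$. A third transversal $K''$ of dimension $3$ would give $[K,U]=[K,K'+K'']=0$, which is excluded. Therefore $K_b$ equals one fixed subspace $K=P^\perp$ for a dense set of $b$.

Pairing with $\bigwedge^2P\subseteq T$ defines a map
$$\pi\colon T\to\big(\textstyle\bigwedge^2P\big)^*=\bigwedge^2(U/K),\qquad\pi[u,v]=\bar u\wedge\bar v .$$
For a dense set of $b$ we have $\pi(\bigwedge^2P)\subseteq\pi(T_b)=\bar b\wedge(U/K)$. Hence $\pi(\bigwedge^2P)=0$. Since $\bigwedge^2P$ has codimension one in $T_b$, this gives $\dim\pi(T_b)\le1$. But $\bar b\wedge(U/K)$ has dimension $2$ when $b\notin K$. This contradiction finishes the proof. ∎

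## 6. Proof of Theorem A

Assume (H), and let $e$ be as in Proposition 4.1. Define a nondegenerate symmetric form on $V$, and operators $L_a\in\operatorname{End}V$ for $a\in V$, by
$$\langle u,v\rangle=euv,\qquad e\cdot L_av=av .$$
Then $\langle L_au,v\rangle=auv$. So $L_a$ is self-adjoint, $L_ab=L_ba$, $L_e=1$ and $L_ae=a$. Write $K^{\mathrm{o}}$ for the orthogonal space of $K\subseteq V$ under $\langle\ ,\ \rangle$.

If $K$ is stable under all $L_a$, then $K\cdot K^{\mathrm o}=0$. Lemma 2.3 and Schur's lemma therefore give:

> **(Irr)** The only subspaces stable under all $L_a$ are $0$ and $V$. An operator commuting with all $L_a$ is a scalar.

### The curvature tensor

Consider
$$\Phi(a,b,u,v)=\langle[L_a,L_b]u,v\rangle=\langle L_bu,L_av\rangle-\langle L_au,L_bv\rangle .$$
In characteristic zero this is, up to a constant, the curvature at $e$ of the Hessian metric of the cubic form $x\mapsto x^3$ (compare [Tot]).

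The formula shows that $\Phi$ is alternating in $(a,b)$ and in $(u,v)$, is symmetric under exchange of these pairs, and has zero cyclic sum over $b,u,v$. It vanishes if any argument is $e$. So it is defined on $U=V/ke$, which has dimension $m=n-1\in\{3,\dots,6\}$.

Let $T$ be the span of the commutators $[a,b]:=[L_a,L_b]$. Identify $\tau\in T$ with the alternating form $\langle\tau\,\cdot,\cdot\rangle$ on $U$. By pair symmetry, the rule $(\tau,[u,v])=\tau(u,v)$ defines a symmetric form on $T$. It is nondegenerate and satisfies (5.1).

We check the hypotheses of Proposition 5.2. If $T_s=0$, then $L_s$ is a scalar by (Irr), so $s=L_se\in ke$.

Next let $a\notin ke$ and $b\in V$, and put $w=L_ab$. The matrix $M=\left(\begin{smallmatrix}e&a\\b&w\end{smallmatrix}\right)$ is admissible. A pair $(s,t)$ lies in $\ker M$ exactly when $s=-L_at$ and $L_wt=L_bL_at$. Since $L_wt=L_tL_ba$ and $L_bL_at=L_bL_ta$, we obtain
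$$\ker M\cong\{t\in V:[L_b,L_t]a=0\}.$$
By (H), $\dim\iota_aT_b\le n-4=m-3$.

Proposition 5.2 now gives $s_1,s_2\in V$, independent modulo $e$, a nonzero $\tau\in T$, and $\lambda_1,\lambda_2\in V^*$ such that the operators $X_i=L_{s_i}$ satisfy
$$[X_i,L_v]=\lambda_i(v)\,\tau\qquad(v\in V). \tag{6.1}$$
The $\lambda_i$ are independent because $T_s\ne0$ for $s\notin ke$. Identity (5.1) with $a=s_i$ says that $\lambda_i\wedge\tau=0$. So $\tau$, as a form, is a nonzero multiple of $\lambda_1\wedge\lambda_2$. Write $\lambda_i=\langle l_i,\cdot\rangle$. Then
$$W:=\operatorname{im}\tau=kl_1\oplus kl_2,\qquad\ker\tau=\ker\lambda_1\cap\ker\lambda_2 .$$

We need one more observation.

> **(Sc)** Let $X,A,B$ be self-adjoint operators such that $X$ commutes with $A$ and $B$, and $[A,B]$ is a nonzero multiple of $\tau$. Then $X$ acts on $W$ as a scalar.

Indeed, $X[A,B]=XAB-(XAB)^*$ defines an alternating form. Its image lies in $W$ because $X$ commutes with $\tau$. Since $\dim W=2$, it is a multiple of $\tau$, which proves (Sc).

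There are now two cases.

### Case 1: $[X_1,X_2]\ne0$

Here $\lambda_i(s_i)=0$ and $\lambda_1(s_2)=-\lambda_2(s_1)\ne0$. So $V=\ker\tau\oplus ks_1\oplus ks_2$.

For $a\in\ker\tau$, the operator $L_a$ commutes with $X_1$ and $X_2$. By (Sc) it acts on $W$ as a scalar $\chi(a)$. The kernel of the linear form $\chi$ on $\ker\tau$ has dimension at least $n-3\ge1$. For $a\in\ker\chi$, the operator $L_a$ kills
$$W'=W+X_1W+X_2W .$$
Thus $(\ker\chi)\cdot W'=0$, and Lemma 2.3 gives $\dim W'\le2$. Hence $W'=W$, and $W$ is stable under every $L_v$. This contradicts (Irr).

### Case 2: $[X_1,X_2]=0$

Choose $v_1,v_2$ with $\lambda_i(v_j)=\delta_{ij}$. The operator $X_1$ commutes with $X_2$ and $L_{v_2}$, whose commutator is $\tau$. So $X_1$ commutes with $\tau$, and by (Sc) it acts on $W$ as a scalar. The same holds for $X_2$.

Subtracting multiples of $e$ from the $s_i$ does not affect (6.1). We may therefore assume $X_i\tau=\tau X_i=0$. Then (6.1) gives $[X_iX_j,L_v]=0$ for all $v$. By (Irr), $X_iX_j$ is a scalar. It kills $W$, so $X_iX_j=0$ for all $i,j$.

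The subspace $K=X_1V+X_2V$ is therefore totally isotropic, so $\dim K\le3$. It contains $s_i=X_ie$. For $z\in K^{\mathrm o}$ and $u,v\in V$, equation (6.1) gives
$$\langle L_zX_iu,v\rangle=\langle L_vX_iu,z\rangle=\langle X_iL_vu,z\rangle-\lambda_i(v)\langle\tau u,z\rangle=\lambda_i(v)\langle u,\tau z\rangle .$$
That is,
$$L_zX_iu=\langle u,\tau z\rangle\,l_i .$$
If $\tau K^{\mathrm o}=0$, then $K\cdot K^{\mathrm o}=0$, contrary to Lemma 2.3. So some $z\in K^{\mathrm o}$ has $\tau z\ne0$. For this $z$, the operator $L_z$ maps $K$ onto the $2$-dimensional space $W$. It also kills $s_1$ and $s_2$, as one sees by taking $u=e$ and using $\tau e=0$. Hence $\dim K\ge4$, a contradiction.

Thus (H) is impossible, and Proposition 3.1 proves Theorem A. ∎

## 7. Examples in every characteristic

The algebras below are defined over the prime field, so their properties may be checked over an algebraically closed field. We use the standard fact that $1/H_B(-z)$ has nonnegative coefficients when $B$ is Koszul. The same holds for multigraded Hilbert series.

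### Regularity three

We use idealization, following [MSS1] and [MS], who start from four-variable algebras studied by Roos. What is new here is a uniform verification in all codimensions $c\ge8$ and all characteristics.

**Proposition 7.1.** *Over any field and for every $c\ge8$, there is a non-Koszul quadratic Gorenstein algebra with Hilbert function $(1,c,c,1)$.*

*Proof.* Let
$$B_5=k[x_1,\dots,x_4]/(x_1^2,x_2^2,x_3^2,x_4^2,\ x_1x_2+x_3x_4),\qquad B_4=B_5/(x_1x_3).$$
The algebra $B_h$ has Hilbert function $(1,4,h)$.

Neither algebra is Koszul. For $B_5$, the coefficient of $z^6$ in $1/(1-4z+5z^2)$ is $-29$. For $B_4$, give $x_1,x_3$ weight $z$ and $x_2,x_4$ weight $u$. Then
$$1/H_{B_4}(-z,-u)=1/\big((1-u)^2-z(2-3u)\big).$$
The coefficient of $z$ is $(2-3u)/(1-u)^4$, in which $u^7$ has coefficient $2\binom{10}3-3\binom93=-12$.

For $h\in\{4,5\}$ and $j\ge0$, put
$$A=B_h[y_1,\dots,y_j]\big/(y_1,\dots,y_j)(y_1,\dots,y_j,x_2,x_3,x_4).$$
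This is a quadratic algebra with Hilbert function $(1,4+j,h+j)$. Let $Y$ be the span of the $y_i$. Directly from the presentation:

* the annihilators of $x_2$ and $x_4$ in $A_1$ are $kx_2+Y$ and $kx_4+Y$;
* multiplication by $x_1$ is injective on $Y$;
* $YA_1\cap(x_2A_1+x_4A_1)=0$.

In particular, $A$ has no socle in degree one. So the idealization $R=A\ltimes\operatorname{Hom}_k(A,k)(-3)$ is a standard graded Gorenstein algebra of socle degree $3$. We have $R_1=A_1\oplus E$ with $E=A_2^*$. The codimension $4+h+2j$ takes every value $c\geq8$.

The algebra $B_h$ is a graded retract of $R$. Hence $\operatorname{Tor}^{B_h}(k,k)$ is a summand of $\operatorname{Tor}^R(k,k)$, and $R$ is not Koszul.

To prove that $R$ is quadratic, we show that any $\varphi$ in its centroid is a scalar. The annihilator of $E$ in $R_1$ is $E$, so $\varphi(E)\subseteq E$ by (2.1). The induced map $\psi$ on $A_1=R_1/E$ satisfies $\psi(u)v=u\psi(v)$ and (2.1) in $A$.

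Since $x_2^2=0$, we may subtract a scalar from $\varphi$ and assume $\psi(x_2)\in Y$. For all $v\in A_1$,
$$\psi(v)x_2=v\psi(x_2)\in x_2A_1\cap YA_1=0 .$$
So $\psi(x_4)$ kills $x_2$ as well as $x_4$, and hence lies in $Y$. The same argument gives $\psi(v)x_4=0$. Therefore $\psi(A_1)\subseteq Y$. Now $x_1^2=0$ forces $\psi(x_1)=0$. Then $\psi(v)x_1=v\psi(x_1)=0$ forces $\psi=0$.

Thus $\varphi(R_1)\subseteq E$. For $u\in E$ we have $\varphi(u)v=u\varphi(v)=0$ for all $v$, so $\varphi(E)=0$. Finally, the symmetric trilinear form $uv\varphi(w)$ on $A_1$ vanishes on the quadratic relations of $A$. It therefore factors through $A_3=0$. Hence $\varphi(w)\in A_2^*$ is zero for all $w\in A_1$. So $\varphi=0$, and $R$ is quadratic by Lemma 2.2. ∎

### Codimension six and regularity four

The following algebra is [MSS2, Example 4.3], where it is treated over $\mathbb Q$. We verify that it works over every field.

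**Proposition 7.2.** *Over any field, the quotient $B$ of $k[a,b,c,d,e,f]$ by*
$$ad,\quad be,\quad cf,\quad a^2-df,\quad c^2-bf,\quad d^2-ac,$$
$$f^2-b^2-ce,\quad e^2-b^2-bd,\quad ae-a^2-b^2$$
*is Gorenstein with Hilbert function $(1,6,12,6,1)$, and is not Koszul.*

*Proof.* The nine quadrics are independent, so $\dim B_2=12$. Multiplying them by variables shows, in the order listed, that these monomials vanish in $B$:
$$a^3,\ c^3,\ d^3,\ a^2c,\ c^2e,\ d^2f,\ bf^2,\ b^3,\ b^2c,\ b^2d,\ e^3,\ a^2b,\ ace,\ bdf,\ c^2d,\ d^2e .$$
The other cubic monomials not divisible by $ad$, $be$ or $cf$ satisfy
$$\begin{aligned}
m_a&:=bc^2=b^2f=e^2f=f^3, & m_b&:=ac^2=abf=cd^2,\\
m_c&:=abc=bd^2=de^2, & m_d&:=bcd=ce^2=ef^2,\\
m_e&:=cde=df^2=a^2f, & m_f&:=def=a^2e=ae^2=ab^2=af^2,
\end{aligned}$$
and $aef=m_a+m_e$. So the six elements $m_x$ span $B_3$. The lists show that $xm_y=0$ for distinct variables $x,y$, and that the six products $xm_x$ are equal. Hence $\dim B_4\le1$ and $B_5=0$.

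Use the same letters for the dual variables. Under contraction, the nine quadrics annihilate
$$G=abc^2+bcd^2+cde^2+def^2+a^2ef+ab^2f+ae^2f+af^3 .$$
Contracting $G$ by $m_x$ gives $x$. Contracting by $a^2,b^2,c^2,d^2,bd,ce$ gives $ef,af,ab,bc,cd,de$. Contracting by $ab,bc,cd,de,ef,af$ gives
$$c^2+bf,\quad d^2+ac,\quad e^2+bd,\quad f^2+ce,\quad a^2+ae+df,\quad b^2+e^2+f^2+ae .$$
These twelve quadrics are independent over every field. So the Gorenstein algebra with inverse system $G$ has Hilbert function $(1,6,12,6,1)$. It is a quotient of $B$, and hence equals $B$.

Finally,
$$\frac1{H_B(-z)}=1+6z+24z^2+78z^3+215z^4+492z^5+816z^6+204z^7-5831z^8+\cdots,$$
so $B$ is not Koszul. ∎

### Proof of Theorem B

Outside the stated range we have $r\le2$, or $c\le r+1$, or $r=3$ and $c\le7$. In the first two cases $R$ is Koszul by the results recalled in §1. In the third it is Koszul by Theorem A.

For $r=3$ and $c\ge8$, Proposition 7.1 gives examples. Proposition 7.2 gives an example for $(c,r)=(6,4)$. For every $c\ge7$ and every field, [MSS2, Theorem 4.1] gives a non-Koszul quadratic Gorenstein algebra with Hilbert function $(1,c,2c,c,1)$. This covers $r=4$.

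Tensoring with $k[z]/(z^2)$ raises both $c$ and $r$ by one, and preserves being quadratic, Gorenstein and non-Koszul. This gives all remaining pairs with $r\ge5$ and $c\ge r+2$. ∎
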